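# Basins of the solitonic attractors of the complex Ginzburg-Landau equation for inputs of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pyrkov, Byrnes and Cherny used formal perturbation theory to argue that a resting soliton of the weakly dissipative complex Ginzburg-Landau equation (CGLE) attracts single-soliton inputs and can serve as a memory. We prove a recall theorem for generic inputs of any size. The outcome is decided by the Zakharov-Shabat eigenvalues of the input, each of which follows a planar system of ordinary differential equations. Suppose that the linear gain is negative, exactly one eigenvalue survives, and it tends to a stable equilibrium. Then, for sufficiently weak dissipation, the field converges exponentially to the corresponding stationary pulse, however large the accompanying radiation. If no eigenvalue survives, the field decays. Any finite list of amplitudes can be stored, with prescribed thresholds. For positive linear gain we confirm the predicted soliton dynamics on the dissipative time scale and find the growth law of the radiation.

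## I. Introduction

In Hopfield's associative memory [1], patterns are attractors of a dissipative system, and a corrupted pattern is recognized if it lies in the right basin. Cherny, Byrnes and Pyrkov proposed solitons as such attractors [2], and Ref. [3] carried the proposal over to the CGLE. The argument is adiabatic perturbation theory [4], which assumes that the field keeps the shape of one soliton. It therefore cannot say how much noise the memory tolerates.

Stable pulses of the cubic-quintic CGLE near the nonlinear Schrödinger equation (NLSE) were found perturbatively by Malomed [5]. Kapitula and Sandstede proved their local stability for each fixed small dissipation [6]. For damped and driven equations, Promislow [7] and Bengel [8] followed solutions along a family of stable waves, and Bengel obtained convergence to a selected member. These results concern data close to the family. Large data were treated by inverse scattering for the unperturbed focusing NLSE [9], and for conservative perturbations of the defocusing NLSE, which has no bright solitons [10].

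Here we remove the closeness assumption. The input may contain any number of solitons and radiation of any mass. We show that the radiation neither disturbs the solitons nor condenses into new ones. We then show that each stable pulse has a local basin whose size does not shrink with the dissipation. Together these facts determine the limit $t\to\infty$.

## II. The complex Ginzburg-Landau equation

We study, for $x\in\mathbb R$ and small $\epsilon>0$,

$$iu_t+u_{xx}+2|u|^2u=\epsilon\left(iAu_{xx}+ig(|u|^2)u+D|u|^4u\right).\tag{1}$$

Here $A>0$, $D$ is real, and $g(s)=\sum_{n=0}^d g_ns^n$ is a real polynomial with $d=1$ or $g_d<0$. We put $B=g_0$. The equation of Ref. [3] has $g=B+Cs$, and the cubic-quintic CGLE has $d=2$. We write (1) as $u_t=\mathcal X(u)+\epsilon R(u)$, where

$$\mathcal X(u)=i(u_{xx}+2|u|^2u),\qquad R(u)=Au_{xx}+g(|u|^2)u-iD|u|^4u.$$

Let $\|\cdot\|$ be the $L^2$ norm. The NLSE flow $S_t$ conserves

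$$M=\|u\|^2,\qquad P=\operatorname{Im}\int\bar uu_x,\qquad H=\|u_x\|^2-\|u\|_4^4 .$$

Its solitons have profiles $Q_z=a\operatorname{sech}(ax)e^{i\xi x}$, with $z=\xi+ia$, and velocity $2\xi$. In the slow time $\tau=\epsilon t$, the balance of $M$ and $P$ on these profiles gives

$$\dot a=a\left(h(a)-2A\xi^2\right),\qquad \dot\xi=-\tfrac43Aa^2\xi,\tag{2}$$

where

$$h(a)=\sum_n g_na^{2n}\int\operatorname{sech}^{2n+2}x\,dx-\tfrac23Aa^2 .$$

We call $a_*>0$ a *stored amplitude* if $h(a_*)=0$ and $h'(a_*)<0$.

The soliton content of a field is read from the Zakharov-Shabat system [11]

$$\psi'=\begin{pmatrix}iz/2&u\\-\bar u&-iz/2\end{pmatrix}\psi .\tag{3}$$

Let $W(z;u)$ be its inverse transmission coefficient, recalled in Sec. III A. Its zeros $z_j=\xi_j+ia_j$ in the upper half-plane $\mathbb C_+$ are the eigenvalues. We put $b_j=(z-z_j)/(z-\bar z_j)$.

We call $u_0\in H^1\cap L^1$ *generic* if $W$ has no real zeros, and its zeros $z_1,\dots,z_N$ are simple with distinct real parts. These are customary conditions of inverse scattering [9, 12], and they do not restrict size. Let $z_j(\tau)$ be the solution of (2) that starts at $z_j$.

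**Theorem 1 (recall).** *Let $B<0$. For each stored amplitude $a_*$ and small $\epsilon$, Eq. (1) has a standing pulse $e^{i\omega_\epsilon t}\Phi_\epsilon(x)$ with $\Phi_\epsilon=Q_{ia_*}+O(\epsilon)$. Let $u_0$ be generic. In each case below there are $\epsilon_0,\delta,K,c>0$ such that, for $\epsilon<\epsilon_0$ and $\|u(0)-u_0\|_{H^1}<\delta$, the solution is global and has the stated behavior.*

*(i) If $z_1(\tau)\to ia_*$ and $a_j(\tau)\to0$ for all $j\ge2$, then*

$$\inf_{\theta,x_0}\|u(t)-e^{i\theta}\Phi_\epsilon(\cdot-x_0)\|_{H^1}\le Ke^{-c\epsilon t}.$$

*Moreover, $u(t)-e^{i(\omega_\epsilon t+\theta_\infty)}\Phi_\epsilon(\cdot-x_\infty)\to0$ in $H^1$ for some $\theta_\infty,x_\infty$.*

*(ii) If $a_j(\tau)\to0$ for all $j$, in particular if $N=0$, then $\|u(t)\|\le Ke^{-c\epsilon t}$.*

The approach to the attractor is described by the next result, which holds for every real $B$. We write $u^\epsilon[\tau]$ for the solution at time $\tau/\epsilon$.

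**Theorem 2 (transient).** *Let $u_0$ be generic, let $u^\epsilon(0)\to u_0$ in $H^1$, and let the $z_j(\tau)$ exist on $[0,T]$. Put*

$$\mu_\tau(k)=-\tfrac1\pi\,e^{2(B-Ak^2)\tau}\log|W(k;u_0)|.$$

*For small $\epsilon$ the solution exists up to time $T/\epsilon$. As $\epsilon\to0$, uniformly in $\tau\in[0,T]$ and locally uniformly in $z$,*

$$W(z;u^\epsilon[\tau])\to\prod_j\frac{z-z_j(\tau)}{z-\bar z_j(\tau)}\exp\left(i\int\frac{\mu_\tau(k)\,dk}{k-z}\right),\qquad M\to2\sum_ja_j(\tau)+\int\mu_\tau .\tag{4}$$

*Furthermore, $u^\epsilon[\tau]=\sum_je^{i\theta_j}Q_{z_j(\tau)}(\cdot-x_j)+w$, where, in measure with respect to $\tau$,*

$$\|w\|_\infty\to0,\qquad\|w\|^2\to\int\mu_\tau,\qquad\epsilon x_j\to2\int_0^\tau\xi_j .$$

*Sharpness.* Suppose that $h<0$ for large $a$ and that its positive zeros are simple. Along (2), either $\int a^2d\tau<\infty$ and $a\to0$, or $\xi\to0$. So every trajectory off the stable curves of the saddles dies out or tends to a stored amplitude. If two or more eigenvalues survive, Theorem 2 exhibits that many pulses. Off these curves, then, a single pattern is recalled on the time scale $1/\epsilon$ exactly when one eigenvalue survives.

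*Many patterns.* Given $0<\vartheta_1<a_1^*<\dots<\vartheta_m<a_m^*<\vartheta_{m+1}=\infty$, choose $g$ so that

$$h(a)=-\prod_{l=1}^m(a^2-\vartheta_l^2)(a^2-a_l^{*2}).$$

Then $B<0$ and $g_d<0$. A generic input whose only eigenvalue is $ia$, with $\vartheta_l<a<\vartheta_{l+1}$, recalls $a_l^*$.

*Unbounded noise.* For $\frac12<\nu<\frac32$, the input $\nu\lambda\operatorname{sech}\lambda x$ is generic with the single eigenvalue $i(2\nu-1)\lambda$ [13]. Its radiation has mass $2(1-\nu)^2\lambda$. Fixing the eigenvalue and taking $\lambda$ large gives correct recall at any noise-to-signal ratio, for small enough $\epsilon$.

*The regime of Ref. [3].* For $g=B+Cs$ with $B>0$ and $A>2C$, Theorem 2 justifies the equations for amplitude and velocity, and the value $a_*=\sqrt{3B/(A-2C)}$. It also corrects the claim of attraction in two ways.

First, $\int\mu_\tau\to\infty$ as $\tau\to\infty$, unless $\mu_0$ vanishes on $k^2<B/A$. This is the familiar instability of the background, and it is why Theorem 1 needs $B<0$.

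Second, not every soliton is attracted. As long as $A\xi^2\ge B+\eta$, we have $a\le a(0)e^{-2\eta\tau}$, and $\log|\xi|$ changes by $O(a(0)^2/\eta)$. Hence a small soliton with $A\xi^2>B$ dies out.

## III. Solitonic fixed point attractors

Below, $K$ and $c$ denote positive constants, $\langle f_1,f_2\rangle=\operatorname{Re}\int f_1\bar f_2$, and a hat denotes the unitary Fourier transform.

### A. Scattering data

Let $u\in H^1$ and $z=\xi+iy$ with $y>0$. Write the Jost solutions of (3) as $e^{-izx/2}m$ and $e^{izx/2}\tilde m$, with $m=(q,p)$ and $\tilde m=(\tilde p,\tilde q)$. Then

$$q'=izq+up,\qquad p'=-\bar uq,\qquad m(-\infty)=(0,1),$$

$$\tilde p'=u\tilde q,\qquad\tilde q'=-iz\tilde q-\bar u\tilde p,\qquad\tilde m(+\infty)=(1,0),$$

and $W=p\tilde p-q\tilde q=p(+\infty)$. Since $(|m|^2)'=-2y|q|^2$ and $(|\tilde m|^2)'=2y|\tilde q|^2$,

$$|W|\le|m|,|\tilde m|\le1,\qquad 2y\|q\|^2=2y\|\tilde q\|^2=1-|W|^2=:f.\tag{5}$$

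In $1-W=\int\bar uq$, use either $\|q\|\le\|u\|/y$ or $q=(q'-up)/(iz)$. This gives

$$|1-W|\le\min\left\{\frac My,\ \frac{M+\|u_x\|(2y)^{-1/2}}{|z|}\right\}.\tag{6}$$

The difference $e=m(u_1)-m(u)$ obeys $(|e|^2)'\le|u_1-u|^2/(2y)+2|e||q||u_1-u|$. Therefore

$$\|m(u_1)-m(u)\|_\infty\le2y^{-1/2}\|u_1-u\|,\tag{7}$$

and the same bound holds for $\tilde m$ and $W$.

Put $\alpha=-p\tilde q$, $\beta=-q\tilde p$ and $\gamma=W+2q\tilde q$. Up to normalization, these are the entries of the diagonal Green's function used in [14]. Differentiating Wronskians gives

$$\delta W=\int(\alpha\,\delta u+\beta\,\overline{\delta u}),\qquad\partial_zW=-i\int q\tilde q,\tag{8}$$

$$\alpha'=-iz\alpha+\bar u\gamma,\quad\beta'=iz\beta-u\gamma,\quad\gamma'=2(\bar u\beta-u\alpha),\quad\gamma^2=W^2+4\alpha\beta.\tag{9}$$

We use two standard facts. First, $S_t$ preserves $W$. On bounded subsets of $H^1$ it is weakly continuous, and bounded uniformly in $t$. Second, for every $u\in H^1$ the trace formulas hold [11, 15]: there is a measure $\mu\ge0$ on $\mathbb R$ with

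$$W=\prod_jb_j\exp\left(i\int\frac{d\mu}{k-z}\right),\quad M=2\sum_ja_j+\int d\mu,\quad H=\sum_j\left(2a_j\xi_j^2-\tfrac23a_j^3\right)+\int k^2d\mu.\tag{10}$$

We also need

$$u_n\rightharpoonup u\ \text{in }H^1\quad\Longrightarrow\quad\limsup|W(z;u_n)|\le|W(z;u)|.\tag{11}$$

Indeed, a subsequence of $m(u_n)$ converges locally uniformly to a solution for $u$ that is bounded by $1$. This solution equals $c_0m(u)$ with $|c_0|\le1$, since all other solutions are unbounded at $-\infty$. Now use $|W(u_n)|\le|m(u_n)(x)|$ and let $x\to+\infty$.

At an eigenvalue $z_j$ the Jost solutions are proportional. Hence $|m|/|\tilde m|=e^{-a_j(x-X_j)}$ for a unique number $X_j(u)$, which we call the position. For a simple eigenvalue, the classical evolution of the norming constant [11] reads

$$X_j(S_tu)=X_j(u)+2\xi_jt.\tag{12}$$

It extends from Schwartz functions to $H^1$ by the continuity in the next lemma.

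**Lemma 1.** *Let $z_j$ lie in a compact subset of $\mathbb C_+$, with $|\partial_zW(z_j)|\ge c$. Then $|m(X_j)|\ge c'>0$. Under a small change of $u$ in $L^2$, both $z_j$ and $X_j$ change by $O(\|\delta u\|)$, uniformly in $u$.*

*Proof.* Translate so that $X_j=0$. By (5) and the monotonicity of $|m|$ and $|\tilde m|$,

$$|m||\tilde m|\le\min\{e^{-a_j|x|},\,|m(0)|^2e^{a_j|x|}\}\le|m(0)|^{1/2}e^{-a_j|x|/2}.\tag{13}$$

So (8) bounds $|m(0)|=|\tilde m(0)|$ from below. The claim for $z_j$ follows from (7) and Rouché's theorem. For the perturbed field, $X_j=a_j^{-1}\log(|m(0)|/|\tilde m(0)|)$. The vectors $m(0)$ and $\tilde m(0)$ are Lipschitz in $u$ by (7), and in $z$ by Cauchy's estimate. ∎

### B. Radiation spreads out

The next lemma combines the trace formulas with a bilinear virial identity [16] and the mass-transport principle [17]. Its bound is linear in $y$, which will be essential.

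**Lemma 2.** *Fix $\Lambda,\rho,y,\eta>0$. Let $\mathcal D$ be the set of $v$ with $\sup_t\|S_tv\|_{H^1}\le\Lambda$ and $|W(z;v)|\ge e^{-\rho}$ for $\operatorname{Im}z\ge y$. For all large $L$ and every $v\in\mathcal D$,*

$$\left|\{t\in[0,L]:\|S_tv\|_\infty>10\rho y\}\right|\le\eta L .$$

*Proof.* *Step 1: a static bound.* We claim that $\|v\|_\infty\le8\rho y$ if $v\in\mathcal D$ and $MH<P^2$.

A Galilean boost shifts $z$ by a real number, so we may assume $P=0$ and $H<0$. All eigenvalues have $a_j<y$. By (10), the measure $\mu+\sum2a_j\delta_{\xi_j}$ has mass $M$ and second moment at most $y^2M/3$. It therefore gives mass at least $2M/3$ to $[-y,y]$.

For $|k|,|\xi_j|\le y$ we have $y/(y^2+k^2)\ge1/(2y)$ and $-\log|b_j(iy)|\ge2a_j/(5y)$. Hence

$$\rho\ge-\log|W(iy)|\ge\frac{2M}{15y}.$$

Finally, $H<0$ gives $\|v\|_\infty^2\le\|v\|\|v_x\|\le M\|v\|_\infty$. So $\|v\|_\infty\le M\le8\rho y$.

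*Step 2: an invariant measure.* By (11), $\mathcal D$ is compact and metrizable in the weak topology. It is invariant under $S_t$ and under the translations $T_x$. Suppose that the lemma fails for $v_n\in\mathcal D$ and $L_n\to\infty$. On $\mathcal D\setminus\{0\}$ define

$$\mathbb P_n(F)=\frac1{L_n}\int_0^{L_n}\!\!\int F(T_xS_tv_n)\,dx\,dt .$$

Each set $\{|v(x_0)|>\delta\}$ has measure at most $\Lambda^2/\delta^2$, and these sets cover the space. So a subsequence converges vaguely to a Radon measure $\mathbb P$.

For compactly supported continuous $F$, the inner integral is uniformly bounded. Thus $\mathbb P$ is invariant under $S_t$ as well as $T_x$. The measure $d\mathbb Q=|v(0)|^2d\mathbb P$ is finite.

Translation invariance gives the mass-transport identity

$$\iint F_1(v)F_2(T_xv)\,dx\,d\mathbb P=\iint F_2(v)F_1(T_xv)\,dx\,d\mathbb P .$$

Let $F$ be bounded, Borel and translation invariant. Take $F_1=|v(0)|^2F(S_tv)/M$ and $F_2=|(S_tv)(0)|^2$. The result is

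$$\int F(S_tv)\,d\mathbb Q=\int F(v)\,d\mathbb Q.\tag{14}$$

*Step 3: the virial identity.* With $\mathfrak p=\operatorname{Im}\bar vv_x$, the NLSE gives

$$(|v|^2)_t=-2\mathfrak p_x,\qquad\mathfrak p_t=-\left(2|v_x|^2-|v|^4-\tfrac12(|v|^2)_{xx}\right)_x .$$

Put $I_r=\iint r\tanh\frac{x-x'}r\,\mathfrak p(x)|v(x')|^2dx\,dx'$. Its time derivative is bounded on $\mathcal D$ uniformly in $r\ge1$. As $r\to\infty$,

$$\dot I_r\to M\left(2\|v_x\|^2-\|v\|_4^4\right)-2P^2=2(MH-P^2)+M\|v\|_4^4 .$$

Apply (14) to $I_r$ times the indicator of the invariant set $E=\{MH\ge P^2\}$. Dominated convergence shows that the limit above has zero $\mathbb Q$-integral over $E$. It is strictly positive on $E$, so $\mathbb Q(E)=0$.

By Step 1, the compact set $\{|v(0)|\ge9\rho y\}$ is $\mathbb P$-null, and so its $\mathbb P_n$-measure tends to zero. But if $\|v\|_\infty>10\rho y$, then $|v|\ge9\rho y$ on an interval of length $(\rho y/\Lambda)^2$. This contradicts the choice of $v_n$. ∎

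### C. Solitons on a small background

We recall the Darboux transformation [18]. Let $\phi\neq0$ solve (3) at $z_1$, and let $\Pi$ be the orthogonal projection of $\mathbb C^2$ onto $\phi$. The matrix $z-\bar z_1-2ia_1\Pi$ maps solutions of (3) to solutions with the potential changed by $-2a_1\Pi_{12}$.

If $\phi$ is an eigenfunction, this operation divides $W$ by $b_1$, preserves $H^1$ and commutes with $S_t$. It is undone by the same operation with the solution $(\bar\phi_2,-\bar\phi_1)/|\phi|^2$. Operations at distinct eigenvalues can be performed in any order.

Removing $N$ distinct simple eigenvalues from $u$ therefore leaves a field $v$ with $W(v)=W(u)/\prod b_j$, and

$$u=v+\Sigma(\Gamma_1,\dots,\Gamma_N).\tag{15}$$

Here $\Gamma_j=\phi_{j,1}/\phi_{j,2}$, and $\phi_j$ solves (3) for $v$ at $z_j$. The Darboux matrix of $z_k$ is boundedly invertible at $z_j\ne z_k$. So $\Sigma$ is smooth on the product of Riemann spheres, and $1/|\phi_j|$ is comparable to the modulus of the $j$th eigenfunction of $u$.

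When $\Gamma_k\in\{0,\infty\}$, the corresponding matrix is diagonal. If this holds for all $k\neq j$, we perform the $j$th operation last and find

$$\Sigma=-\frac{2a_jc_j\Gamma_j}{1+|c_j\Gamma_j|^2},\tag{16}$$

with $|c_j|$ bounded above and below. In particular, $\Sigma=0$ on $\{0,\infty\}^N$.

Fix $\Lambda$, $\rho$ and a compact set of $N$-tuples of distinct points of $\mathbb C_+$. Let $\mathcal U_y$ consist of those $u$ with $\|u\|_{H^1}\le\Lambda$ for which $W$ vanishes at such a tuple and $|W/\prod b_j|\ge e^{-\rho}$ on $\operatorname{Im}z\ge y$.

**Lemma 3.** *There is $K$, independent of small $y$, with the following property. Suppose that solutions of (1) satisfy $u^\epsilon[\tau]\in\mathcal U_y$ on a fixed interval. Outside a set of $\tau$ whose measure tends to zero with $\epsilon$,*

$$u^\epsilon[\tau]=s+w,\qquad\|s\|_{W^{1,1}}\le K,\qquad\|w\|_\infty\le Ky.\tag{17}$$

*If the numbers $\epsilon X_j(u^\epsilon[\tau])$ have distinct limits, then $s$ is $o(1)$-close in $L^\infty$ to a sum of solitons. These have the eigenvalues $z_j$ and are centered at $X_j+o(1/\epsilon)$.*

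*Proof.* First suppose that $\|v\|_\infty\le10\rho y$ in (15). The function $|\phi_j|$ tends to infinity at both ends, and

$$(|\phi_j|^2)'=-a_j\left(|\phi_{j,1}|^2-|\phi_{j,2}|^2\right).$$

So its minimum is attained at a point $x_j$ where $|\Gamma_j|=1$.

The Riccati equation $\Gamma_j'=iz_j\Gamma_j+v+\bar v\Gamma_j^2$ keeps $|\Gamma_j|\le1$ for $x\ge x_j$, because $\|v\|_\infty<a_j/2$. On that half-line,

$$|\Gamma_j-\Gamma_j^0|\le2\|v\|_\infty/a_j,\qquad\Gamma_j^0=\Gamma_j(x_j)e^{iz_j(x-x_j)}.$$

The same holds for the reciprocals when $x\le x_j$.

Put $s=\Sigma(\Gamma^0_1,\dots,\Gamma^0_N)$. Then $\|u-s\|_\infty\le Ky$ and $|s|+|s'|\le K\sum e^{-a_j|x-x_j|}$. By (16), $s$ approaches a sum of solitons, centered at $x_j+O(1)$, when the $x_j$ separate.

The squared eigenfunction is proportional to $|m||\tilde m|$, and up to a bounded factor it is largest at $x_j$. Lemma 1 and (13) then give $|x_j-X_j|\le K$.

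Now cut the time axis into windows $[t_0,t_0+L]$. Since $R(u^\epsilon)$ is bounded in $H^{-1}$, the $L^2$ energy estimate gives

$$\|u^\epsilon(t_0+t)-S_tu^\epsilon(t_0)\|\le K_L\sqrt\epsilon,\qquad0\le t\le L.\tag{18}$$

By interpolation, the difference also tends to zero in $L^\infty$.

Remove the $N$ eigenvalues from $u^\epsilon(t_0)$. The remainder is bounded in $H^1$ by (10), so Lemma 2 applies to it. The first part of the proof then applies to $S_tu^\epsilon(t_0)$, except for a fraction $\eta$ of the window. We transfer the result to $u^\epsilon$ by (18) and Lemma 1. Finally we let $\epsilon\to0$ and then $\eta\to0$. ∎

### D. No solitons are created

We now begin the proof of Theorem 2.

*A priori bounds.* Suppose that $M\le M_0$, and put $H_\epsilon=H+\frac13\epsilon D\|u\|_6^6$. Then

$$\frac{dH_\epsilon}{d\tau}=-2\left\langle u_{xx}+2|u|^2u-\epsilon D|u|^4u,\ Au_{xx}+g(|u|^2)u\right\rangle .$$

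Put $Z=\int|u|^{2d}|u_x|^2$. The assumption on $g$ gives

$$-2\langle u_{xx},gu\rangle\le K\int(1+|u|^2)|u_x|^2-cZ.$$

The inequality $\|u\|_\infty^{2d+4}\le KMZ$ controls $\int|g||u|^4$ and $\epsilon\int|g||u|^6$ by $\frac12cZ+K$. The Gagliardo-Nirenberg inequalities give

$$\int|u|^2|u_x|^2\le K\|u_{xx}\|^{3/2},\qquad\int|u|^4|u_x|^2\le K\|u_{xx}\|^2,$$

and the second integral occurs only with a factor $\epsilon$. Hence, for small $\epsilon$,

$$\frac{dH_\epsilon}{d\tau}+H_\epsilon+A\|u_{xx}\|^2\le K(M_0),\qquad H_\epsilon\ge\tfrac12\|u_x\|^2-K(M_0).\tag{19}$$

Choose $M_0$ larger than the maximum of the mass predicted in (4). Stop the solution at $T_\epsilon\le T$ if its mass reaches $M_0$. Until then, $\|u^\epsilon\|_{H^1}\le\Lambda$.

Since $dW/d\tau=\delta W[R(u^\epsilon)]$, both $W$ and $M$ are Lipschitz in $\tau$, uniformly in $\epsilon$. Along a subsequence, $T_\epsilon\to T_*$, the mass converges uniformly, and $W(z;u^\epsilon[\tau])\to W(z,\tau)$. By (6), the last convergence is uniform on every half-plane $\operatorname{Im}z\ge y$.

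It suffices to prove (4) on $[0,T_*]$. The mass then stays below $M_0$, so $T_\epsilon=T$, and the limit is independent of the subsequence.

Assume that (4) holds on $[0,\tau_0]$, with $\tau_0<T_*$. This is true for $\tau_0=0$, and the set of such $\tau_0$ is closed. We extend it to $[\tau_0,\tau_0+\sigma]$ for some $\sigma>0$.

For small $\sigma$, the zeros $z_j(\tau_0)$ continue as simple zeros of $W(\cdot,\tau)$ in small disjoint discs. We denote them by $z_j(\tau)$, although they are not yet known to solve (2) beyond $\tau_0$. Put $\ell=-\log|W/\prod b_j|$.

At $\tau_0$, the function $\ell$ is $\pi$ times the Poisson integral of the continuous function $\mu_{\tau_0}$, which vanishes at infinity. So $\ell\le\rho$ for some $\rho$, and $\ell\to0$ as $|\xi|\to\infty$, uniformly for $\operatorname{Im}z\le1$.

**Lemma 4.** *For some $\sigma>0$, we have $\ell\le\rho+1$ on $\mathbb C_+\times[\tau_0,\tau_0+\sigma]$.*

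*Proof.* Fix a small $y$. No constant in this proof will depend on it. Let $[\tau_0,\tau_1]$, with $\tau_1\le\tau_0+\sigma$, be the maximal interval on which $\ell\le\rho+1$ for $\operatorname{Im}z\ge y$. On this interval Lemma 3 applies, with $\rho+2$ in place of $\rho$.

We estimate $f=1-|W|^2$ for $u=u^\epsilon[\tau]$ on the line $z=\xi+iy$. By (9), $J:=\int\bar u\beta=\int u\alpha$. Integration by parts gives

$$\delta W[u]=2J,\qquad\delta W[u_{xx}]=-2z^2J-2i\int\left(z|u|^2+\operatorname{Im}\bar uu_x\right)\gamma .$$

We have $|\alpha|,|\beta|,|\gamma|\le1$ and $|J|\le Ky^{-1/2}$. The nonlinear part of $R$ is bounded in $L^1$. Therefore

$$\partial_\tau f=4(A\xi^2-B)\operatorname{Re}(\overline WJ)+O(1+|\xi|).\tag{20}$$

Integrating $(|\beta|^2)'$ and using (9) gives $\operatorname{Re}\int\bar u\bar\gamma\beta=-y\|\beta\|^2$. Equivalently,

$$\operatorname{Re}(\overline WJ)=-y\|q\tilde p\|^2+2\operatorname{Re}\int\bar u\,|q|^2\tilde p\,\overline{\tilde q}.\tag{21}$$

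Consider a time at which (17) holds. By (5), the first term of (21) is at most $f/2$ in modulus. The contribution of $w$ is at most $Kf\|\tilde q\|_\infty$, and that of $s$ is at most $2K$. Thus

$$|\partial_\tau f|\le K(1+\xi^2).\tag{22}$$

For large $|\xi|$ we need a sign. Substituting $\tilde q=(\tilde q'+\bar u\tilde p)/(-iz)$ and integrating by parts gives

$$\left|\int_{x_1}^{x_2}\chi\tilde q\right|\le K\|\chi\|_{W^{1,1}}/|z|$$

for every $\chi\in W^{1,1}$. The functions $|q|$, $|\tilde q|$ and $\tilde p$ are bounded and uniformly Lipschitz. So the contribution of $s$ to (21) is $O(1/|z|)$. In the same way,

$$|\tilde q(x)|^3\le3\operatorname{Re}\int_x^\infty\bar u\,\tilde p\,|\tilde q|\,\overline{\tilde q}\le Kf+K/|z| .$$

Also, $|\tilde p|^2\ge1-f-|\tilde q|^2$. Hence there is $\kappa\in(0,1)$ such that, for $f\le\kappa$ and large $|\xi|$,

$$\operatorname{Re}(\overline WJ)\le-f/4+K/|z|.$$

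By (20), there is then $\Xi$ such that

$$\partial_\tau f\le0\quad\text{whenever }|\xi|\ge\Xi\text{ and }\kappa/4\le f\le\kappa.\tag{23}$$

At the exceptional times of Lemma 3, $\partial_\tau f$ is bounded uniformly in $\epsilon$ for fixed $z$. These times have vanishing measure, so the integrated forms of (22) and (23) pass to the limit $W(z,\tau)$.

On our line, $|b_j|=1-O(y)$. Enlarge $\Xi$ so that $f(\tau_0)\le\kappa/2$ for $|\xi|\ge\Xi$ and all small $y$. By (23), this bound persists, and it implies $\ell\le\frac12$.

For $|\xi|\le\Xi$, (22) gives

$$|W|^2\ge e^{-2\rho}(1-O(y))-K(1+\Xi^2)\sigma .$$

Choose $\sigma$, independently of $y$, so that this exceeds $e^{-2\rho-1}$.

Then $\ell\le\rho+\frac12$ on the whole line. By the maximum principle, the same bound holds above it. Continuity forces $\tau_1=\tau_0+\sigma$. Since $y$ was arbitrary, the lemma follows. ∎

### E. The averaged equations

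*Separation.* Apply (12), (18) and Lemma 1 on unit windows, and add the increments. This gives

$$\epsilon X_j(u^\epsilon[\tau])\to2\int_0^\tau\xi_j\qquad\text{on }[0,\tau_0+\sigma].$$

Two solutions of (2) with different initial velocities have equal velocities at most once. Indeed, at a first coincidence we may assume $\xi_1=\xi_2>0$ and, by uniqueness, $a_1>a_2$. Since

$$\frac d{d\tau}\log\frac{\xi_1}{\xi_2}=-\tfrac43A(a_1^2-a_2^2),$$

we have $\xi_1<\xi_2$ afterwards, as long as $a_1>a_2$. At a first time with $a_1=a_2$ we would have

$$\frac d{d\tau}\log\frac{a_1}{a_2}=2A(\xi_2^2-\xi_1^2)>0,$$

which is impossible.

At the only possible coincidence, $\int_0^\tau(\xi_1-\xi_2)\ne0$, because the integrand has had one sign. So at $\tau_0$ every pair differs in velocity or in limiting position. After decreasing $\sigma$, the limiting positions are distinct except at finitely many times.

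By Lemma 4, we may use Lemma 3 with arbitrarily small $y$. Along a diagonal subsequence, for almost every $\tau\in[\tau_0,\tau_0+\sigma]$, the fields $u_n=u^{\epsilon_n}[\tau]$ satisfy

$$u_n=\sum_jQ_j+w_n,\qquad\|w_n\|_{H^1}\le K,\qquad\|w_n\|_\infty\to0.\tag{24}$$

Here $Q_j$ is a translate and phase rotation of $Q_{z_j(\tau)}$, and the centers move apart as $n\to\infty$.

*Decoupling.* Fix $z$ with large imaginary part. From now on, divide $\alpha,\beta,\gamma$ by $W$. By (6) and (9), $(\alpha,\beta)$ is the small bounded solution of

$$\alpha=(\partial+iz)^{-1}(\bar u\gamma),\qquad\beta=-(\partial-iz)^{-1}(u\gamma),\qquad\gamma=\sqrt{1+4\alpha\beta}.$$

This system is a contraction on a small ball of $L^\infty$. For $u=u_n$, the sum of the solutions for the $Q_j$ solves it up to $o(1)$. Hence $\gamma(u_n)-1=\sum(\gamma(Q_j)-1)+o(1)$ in $L^\infty$. It follows that

$$u_n\gamma(u_n)=\sum_jQ_j\gamma(Q_j)+w_n+o_{L^2}(1),$$

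$$\beta(u_n)=\sum_j\beta(Q_j)-(\partial-iz)^{-1}w_n+o_{H^1}(1),$$

and similarly for $\alpha$. We also have

$$R(u_n)=\sum_jR(Q_j)+(A\partial^2+B)w_n+o_{L^2}(1).$$

Cross terms in (8) vanish, because $w_n$ tends weakly to zero around each center. Thus

$$\frac{d}{d\tau}\log W(u_n)=\sum_j\delta\log W(Q_j)[R(Q_j)]+2i\int\frac{(B-Ak^2)|\hat w_n|^2}{k-z}\,dk+o(1).\tag{25}$$

Apply the same computation to $\lambda u_n$ in the direction $u_n$, and integrate over $0\le\lambda\le1$. This gives

$$\log W(u_n)=\sum_j\log b_j+i\int\frac{|\hat w_n|^2}{k-z}\,dk+o(1).$$

The measures $|\hat w_n|^2dk$ have bounded second moments, and their Cauchy transforms converge. They therefore converge to a measure $\tilde\mu_\tau$. So (4) holds with $\tilde\mu_\tau$ in place of $\mu_\tau$, first for almost every $\tau$ and then, by continuity, for all $\tau$.

*The soliton terms.* Put $Q=a\operatorname{sech}ax$, $\zeta=z-\xi$ and $\Delta=\zeta^2+a^2$, where $\xi+ia$ is now the eigenvalue. For the potential $Qe^{i\xi x}$, substitution in (9) verifies

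$$\alpha=e^{-i\xi x}\frac{Q'-i\zeta Q}\Delta,\qquad\beta=-e^{i\xi x}\frac{Q'+i\zeta Q}\Delta,\qquad\gamma=1-\frac{2Q^2}\Delta .$$

With $F=e^{-i\xi x}R(Qe^{i\xi x})$, the soliton term of (25) is therefore $-2i(\zeta a^\#+a\xi^\#)/\Delta$, where

$$a^\#=\int Q\operatorname{Re}F=a\left(h(a)-2A\xi^2\right),\qquad\xi^\#=-\frac1a\int Q'\operatorname{Im}F=-\tfrac43Aa^2\xi .$$

By dominated convergence, for almost every $\tau$,

$$\partial_\tau W=W\left[-2i\sum_j\frac{(z-\xi_j)a_j^\#+a_j\xi_j^\#}{(z-z_j)(z-\bar z_j)}+2i\int\frac{(B-Ak^2)\,d\tilde\mu_\tau}{k-z}\right].$$

The integrated identity extends analytically to all of $\mathbb C_+$.

At $z=z_j$ the left side equals $-\dot z_j\,\partial_zW$. This gives $\dot z_j=\xi_j^\#+ia_j^\#$, which is (2). The sum in brackets then equals $\partial_\tau\log\prod b_j$. Uniqueness of Cauchy transforms of real measures gives

$$\partial_\tau\tilde\mu_\tau=2(B-Ak^2)\tilde\mu_\tau .$$

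So $\tilde\mu_\tau=\mu_\tau\,dk$, and (4) extends to $\tau_0+\sigma$.

This proves (4) on $[0,T]$. Every subsequence has a further subsequence on which (24) holds for almost every $\tau\in[0,T]$. This gives the asserted convergence in measure and completes the proof of Theorem 2. ∎

### F. Capture by the stationary pulse

Let $B<0$, and put $Q=Q_{ia_*}$. Define

$$L_+=-\partial^2+a_*^2-6Q^2,\qquad L_-=-\partial^2+a_*^2-2Q^2,\qquad\mathcal L(w_1+iw_2)=L_-w_2-iL_+w_1 .$$

*Existence.* This step is standard [5, 6]. Put $\Phi=Q_{ia}+\epsilon\varphi$ and $\omega=a^2$, with $\varphi\in H^4$ even and orthogonal to $iQ$. The equation

$$\epsilon^{-1}[\mathcal X(\Phi)-i\omega\Phi]+R(\Phi)=0$$

is smooth in $(\epsilon,a,\varphi)$. On even functions, $\mathcal L$ has kernel spanned by $iQ$ and range $Q^\perp$. The solvability function $\langle Q_{ia},R(Q_{ia})\rangle=ah(a)$ has a simple zero at $a_*$. The implicit function theorem gives $\Phi_\epsilon$ and $\omega_\epsilon$, smooth in $\epsilon$.

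**Lemma 5.** *There is $\delta_0>0$, independent of small $\epsilon$, such that every solution starting within $H^1$-distance $\delta_0$ of the orbit of $Q$ satisfies the conclusions of Theorem 1(i).*

*Proof.* *Step 1: a Lyapunov function.* Write $u=e^{i\theta}U(\cdot-x_0)$, with $U=\Phi_\epsilon+w$ and

$$w\in\mathcal V=\{w\in H^1:\langle w,iQ\rangle=\langle w,Q'\rangle=0\}.$$

Then

$$w_t=V_\epsilon(w):=\mathcal X(U)+\epsilon R(U)-i\dot\theta U+\dot x_0U'.$$

The constraints determine $\dot\theta$ and $\dot x_0$ as smooth functions of $(\epsilon,w)$. At $w=0$ we have $V_\epsilon=0$, $\dot\theta=\omega_\epsilon$ and $\dot x_0=0$.

Let $\mathcal F=H+a_*^2M+\lambda(M-2a_*)^2$. We have $\mathcal F'(Q)=0$, and for large $\lambda$ the Hessian is coercive on $\mathcal V$ [19]. Hence

$$G(w)=\mathcal F(U)-\mathcal F(\Phi_\epsilon)-\langle\mathcal F'(\Phi_\epsilon),w\rangle$$

is comparable to $\|w\|_{H^1}^2$ for small $\epsilon$ and $w$.

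The functional $\mathcal F$ is invariant under the NLSE flow, phase rotations and translations. So $dG/dt=\epsilon\mathcal N_\epsilon(w)$, with

$$\mathcal N_\epsilon(w)=\langle\mathcal F'(U),R(U)\rangle-\langle\epsilon^{-1}\mathcal F'(\Phi_\epsilon),V_\epsilon(w)\rangle .$$

After integration by parts, $\mathcal N_\epsilon(w)+2A\|w''\|^2$ is smooth in $(\epsilon,w)\in\mathbb R\times H^1$, including at $\epsilon=0$. Moreover,

$$\epsilon\mathcal N_\epsilon=\langle\mathcal F'(U)-\mathcal F'(\Phi_\epsilon),V_\epsilon(w)\rangle$$

vanishes to second order at $w=0$. Thus, for a quadratic form $\mathcal Q$ independent of $\epsilon$,

$$\mathcal N_\epsilon(w)=\mathcal Q(w)+O\left((\epsilon+\|w\|_{H^1})\|w\|_{H^1}^2\right).\tag{26}$$

*Step 2: the sign of $\mathcal Q$.* Split $w=w_d+w_c$. Here $w_d$ lies in the span $\mathcal V_d$ of $\partial_aQ$ and $ixQ$, and $w_c$ lies in

$$\mathcal V_c=\{w\in\mathcal V:\langle w,Q\rangle=\langle w,iQ'\rangle=0\}.$$

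For a soliton, $Q_z-Q\in\mathcal V$ and $V_0(Q_z-Q)=0$. Also, $\mathcal F'(Q_z)$ is a combination of $M'$ and $P'$, whose balance defines (2). So $\mathcal N_0(Q_z-Q)$ is the derivative along (2) of

$$\mathcal F(Q_z)=\text{const}+(4\lambda-2a_*)(a-a_*)^2+2a_*\xi^2+O(|z-ia_*|^3).$$

Since $h'(a_*)<0$, the form $\mathcal Q$ is negative definite on $\mathcal V_d$.

The part of $\mathcal Q$ with constant coefficients is

$$\mathcal Q_\infty(w)=-2\int(k^2+a_*^2)(Ak^2-B)|\hat w|^2\le-c\|w\|_{H^2}^2 .$$

Here we used $B<0$. The $\lambda$ term does not contribute to $\mathcal Q_\infty$, because $\langle Q,R(Q)\rangle=0$.

Every remaining term has finite rank, or has a decaying coefficient and at most one factor $w''$. So $\mathcal Q-\mathcal Q_\infty$ is compact on $H^2$. It follows that

$$\mathcal Q(w)\le-c\|w\|_{H^2}^2+K\|e^{-|x|}w_c\|^2.\tag{27}$$

Otherwise there would be unit vectors in $H^2$ with $w_c\rightharpoonup0$ and $\liminf\mathcal Q(w)\ge0$. This contradicts $\mathcal Q(w)=\mathcal Q(w_d)+\mathcal Q_\infty(w_c)+o(1)$.

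*Step 3: the last term of (27) is small on average.* The linearized flow $w_t=V_0'(0)w$ is generated by $\mathcal L$, modulo $iQ$ and $Q'$. It fixes $\mathcal V_d$ and preserves both $\mathcal V_c$ and the Hessian of $\mathcal F$. It is therefore unitary on the complexification of $\mathcal V_c$, for a norm equivalent to that of $H^1$.

It has no eigenvector there. A nonzero eigenvalue $i\kappa$ would give a solution $w_2\ne0$ of $L_+L_-w_2=\kappa^2w_2$. With $S=\partial+a_*\tanh a_*x$, we have the conjugation identity [20]

$$S^2L_+L_-=(a_*^2-\partial^2)^2S^2 .$$

An operator with constant coefficients has no $L^2$ eigenfunctions, so $S^2w_2=0$. Then $w_2$ is a combination of $Q$ and $xQ$, which $L_+L_-$ annihilates. This is a contradiction. A zero eigenvector would lie in the span of $iQ$, $Q'$ and $\mathcal V_d$, which meets $\mathcal V_c$ only at zero.

The RAGE theorem [21] states that time averages of a compact observable tend to zero, uniformly on the unit ball, for a unitary group without eigenvectors. Given $\eta>0$, we can therefore fix $L$ such that

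$$\int_0^L\|e^{-|x|}w_c\|^2dt\le\eta L\|w(0)\|_{H^1}^2\tag{28}$$

for the linearized flow.

The nonlinear flow satisfies (28) with $2\eta$ when $\epsilon$ and $w(0)$ are small. Indeed, (26) and (27) give $\dot G\le K\epsilon G$. So $w/\|w(0)\|_{H^1}$ is bounded in $H^1$ and uniformly Lipschitz in $t$ with values in $H^{-1}$. Along any sequence with $(\epsilon,w(0))\to0$, a subsequence converges in $C([0,L];L^2_{\rm loc})$. The limit solves the linearized equation, with initial norm at most one.

*Step 4: decay.* By (26) and (27),

$$\dot G\le\epsilon\left(-cG+K\|e^{-|x|}w_c\|^2\right).$$

Choose $\eta$ small and integrate using (28). This gives $G(L)\le(1-\frac12c\epsilon L)G(0)$. Iteration yields exponential decay of $w$ at a rate proportional to $\epsilon$. Finally, $|\dot\theta-\omega_\epsilon|+|\dot x_0|\le K\|w\|_{H^1}$, so $\theta-\omega_\epsilon t$ and $x_0$ converge. ∎

*Proof of Theorem 1.* The mass predicted in (4) is bounded for all $\tau\ge0$. So $M_0$ and the constants in (19) can be chosen independently of $T$.

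In case (i), take $T$ so large that $|z_1-ia_*|$, $\sum_{j\ge2}a_j$ and $\int\mu_\tau$ are small on $[T,T+1]$. Consider any sequence with $\epsilon\to0$ and $u^\epsilon(0)\to u_0$. By Theorem 2, the field is $L^2$-close to the orbit of $Q$ for most $\tau\in[T,T+1]$. By (19), $\|u_{xx}\|\le K$ on at least half of this interval.

At a common time, interpolation puts the field within $H^1$-distance $\delta_0$ of the orbit, and Lemma 5 takes over. Since the sequence was arbitrary, the required $\epsilon_0$ and $\delta$ exist.

In case (ii), Theorem 2 makes the mass arbitrarily small at some slow time $T$. We have $g(s)\le B+Ks$ and $\|u\|_4^4\le M^{3/2}\|u_x\|$. Hence

$$\frac{dM}{d\tau}\le2BM+KM^3,$$

and the mass decays exponentially from then on. The solution is global by (19). ∎

## IV. Conclusions

With linear loss, the resting solitons of the weakly dissipative CGLE are attractors that recall patterns from inputs of any size. For a generic input, the result is found by computing its Zakharov-Shabat eigenvalues and evolving each one under the planar system (2). Radiation and subthreshold solitons are erased, and a polynomial gain stores any finite list of amplitudes. With linear gain, the same soliton dynamics holds on the time scale $1/\epsilon$, but the radiation grows according to (4).

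The threshold $\epsilon_0$ depends on the input and is not explicit. We have not treated inputs with real zeros of $W$ or with equal initial velocities. When several eigenvalues survive, our description covers times of order $1/\epsilon$, but not the later interaction of the pulses.

## Keywords

Basin of attraction, complex Ginzburg-Landau equation, dissipative soliton, inverse scattering, associative memory.

## References

1. J. J. Hopfield, Proc. Natl. Acad. Sci. USA **79**, 2554 (1982).
2. V. V. Cherny, T. Byrnes and A. N. Pyrkov, Adv. Quantum Technol. **2**, 1800087 (2019).
3. A. N. Pyrkov, T. Byrnes and V. V. Cherny, arXiv:1909.05082.
4. V. I. Karpman and E. M. Maslov, Sov. Phys. JETP **46**, 281 (1977); D. J. Kaup and A. C. Newell, Proc. R. Soc. A **361**, 413 (1978).
5. B. A. Malomed, Physica D **29**, 155 (1987).
6. T. Kapitula and B. Sandstede, Physica D **124**, 58 (1998).
7. K. Promislow, SIAM J. Math. Anal. **33**, 1455 (2002).
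8. L. Bengel, arXiv:2607.26617.
9. M. Borghese, R. Jenkins and K. D. T.-R. McLaughlin, Ann. Inst. H. Poincaré C **35**, 887 (2018).
10. P. Deift and X. Zhou, Acta Math. **188**, 163 (2002).
11. V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972); L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987).
12. R. Beals and R. R. Coifman, Comm. Pure Appl. Math. **37**, 39 (1984).
13. J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. **55**, 284 (1974).
14. B. Harrop-Griffiths, R. Killip and M. Vişan, Forum Math. Pi **12**, e6 (2024).
15. H. Koch and D. Tataru, Duke Math. J. **167**, 3207 (2018), Sec. 2.
16. F. Planchon and L. Vega, Ann. Sci. Éc. Norm. Supér. **42**, 261 (2009).
17. I. Benjamini, R. Lyons, Y. Peres and O. Schramm, Geom. Funct. Anal. **9**, 29 (1999).
18. V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons* (Springer, 1991); H. Koch and D. Tataru, arXiv:2008.13352.
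19. M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).
20. S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, SIAM J. Math. Anal. **39**, 1070 (2007); Y. Martel, Probab. Math. Phys. **3**, 839 (2022).
21. M. Reed and B. Simon, *Methods of Modern Mathematical Physics III* (Academic Press, 1979), Theorem XI.115.
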